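\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Xu}{\underline{X}_n}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\pf}{\noindent PROOF.\ }

\title{The size of the difference between the Gaussian and Whittle likelihoods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
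\maketitle

\begin{abstract}
Subba Rao and Yang (2021) expressed the Gaussian likelihood of a short memory time series in the frequency domain and showed that it lies within $O(n^{-1})$ of the Whittle likelihood. We find the size of this difference without the short memory assumption. For Gaussian series of any dimension we give necessary and sufficient conditions for the rate $O_p(n^{-1})$ and for contiguity of the Whittle measure, with no prior smoothness or boundedness assumption. The limit law is a series in the canonical correlations between past and future. For Muckenhoupt spectral densities we obtain matching upper and lower bounds at every sample size. For a memory parameter $0<|d|<1/2$ the difference is $(2d/\pi)\tan(\pi d)\,n^{-1}\log n$ to first order, with Gaussian fluctuations, and we find its order for every $d\le -1/2$. We also prove the conjecture of Subba Rao and Yang that their complete discrete Fourier transform exists for long memory ARFIMA series.
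\end{abstract}

\section{Introduction}

The Whittle likelihood (Whittle, 1953) replaces the Toeplitz covariance matrix of a stationary series by a matrix that the discrete Fourier transform (DFT) diagonalises. The cost of this replacement has been studied from several directions. Coursol and Dacunha-Castelle (1982) showed that the integral form of the approximation has a bounded error for regular spectral densities. Choudhuri, Ghosal and Roy (2004) proved that the Whittle measure and the law of a Gaussian series are mutually contiguous when the spectral density is positive and the autocovariances satisfy
\begin{equation}\label{eq:K}
\sum_r |r|^K\|c(r)\|<\infty\quad\text{for some }K>1 .
\end{equation}
Meier, Kirch and Meyer (2020) extended this to vector series. Golubev, Nussbaum and Zhou (2010) compared Toeplitz and circulant Gaussian experiments under Sobolev smoothness greater than $1/2$. In numerical analysis, Chan and Strang (1989) found the limiting eigenvalues of a Toeplitz matrix relative to a circulant, for positive symbols with summable coefficients. Yeung and Chan (1993) showed that a jump in the symbol produces about $\log n$ outlying eigenvalues, and Geoga (2024) used the low numerical rank of the difference for computation.

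Subba Rao and Yang (2021), referred to below as SRY, explained the error as the omission of predictions beyond the ends of the sample.\footnote{Numbered results of SRY refer to the version arXiv:2001.06966.} Their Theorems 2.1 and 2.2 write the Gaussian likelihood in terms of a ``complete DFT''. Their Theorem 3.2 bounds the difference of the likelihoods by $O(n^{-1})$, for a scalar spectral density that is positive and satisfies \eqref{eq:K}. They left open the long memory and multivariate cases. Inoue (2023) has since given explicit formulas for inverses of block Toeplitz matrices, and Inoue and Yang (2023) have bounded the column sums of their approximations for ARFIMA models. Under long memory, Dahlhaus (1989) and Robinson (1995) control the approximation well enough for the first order theory of estimators. To our knowledge, no necessary condition for the rate $O(n^{-1})$ has been given, and the exact order under long memory has not been found. This paper supplies both.

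Let $\{X_t\}$ be a zero mean, second order stationary series in $\mathbb R^p$ with spectral density $f$. Put $\Xu=(X_1',\dots,X_n')'$, $\Gamma_n=\var(\Xu)$, $\omega_k=2\pi k/n$ and $J_n(\omega)=n^{-1/2}\sum_{t=1}^nX_te^{it\omega}$. The quadratic parts of the Gaussian and Whittle likelihoods are
\begin{equation}\label{eq:LK}
\cL_n=\frac1n\Xu'\Gamma_n^{-1}\Xu,\qquad
K_n=\frac1n\sum_{k=1}^nJ_n(\omega_k)^*w_k^{-1}J_n(\omega_k).
\end{equation}
The \emph{standard weights} are $w_k=f(\omega_k)$. We allow arbitrary weights, which covers the debiased likelihood of Sykulski et al.\ (2019) and any treatment of a pole or a zero of $f$.

In Section \ref{sec:dft} we find exactly when the complete DFT exists, and prove the conjecture of SRY. Section \ref{sec:main} contains the main results. Write $\alpha_r$ for the Fourier coefficients of $\log f$ when $p=1$. Section \ref{sec:two} gives a two-sided bound in terms of $\sum_{r\ge1}\min(r,n)\alpha_r^2$. Section \ref{sec:iff} characterises the rate $O_p(n^{-1})$ and contiguity in every dimension. For $p=1$ the condition on $f$ is $\sum_{r\ge1}r\alpha_r^2<\infty$. As a consequence, the exponent $K>1$ in the contiguity theorems above can be lowered to $K=1/2$, and no further. Section \ref{sec:law} gives the limit law, and Section \ref{sec:free} treats bounds that hold whatever the distribution of the data. In Section \ref{sec:long} we determine the error for every memory parameter $d<1/2$. The proofs are in Appendices \ref{app:A}--\ref{app:D}.

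\section{The Gaussian likelihood in the frequency domain}\label{sec:dft}

\subsection{Preliminaries}

Let $\mu$ be normalised Lebesgue measure on the circle, so that $c(r)=\Ex[X_{t+r}X_t']=\int e^{-ir\lambda}f(\lambda)\,d\mu(\lambda)$. We assume throughout that every $\Gamma_n$ is invertible, since otherwise $\cL_n$ is undefined. For a matrix, $\|\cdot\|$, $\|\cdot\|_{S_1}$, $\|\cdot\|_{S_2}$ and $\|\cdot\|_{\ell^1}$ are the operator, trace, Hilbert--Schmidt and entrywise $\ell^1$ norms. For a random variable, $\|\cdot\|_q$ is the $L^q$ norm. Constants $C$ do not depend on $n$, and $a\asymp b$ means $C^{-1}b\le a\le Cb$. We put
\[
\Psi(A)=\tr (A-I)-\log\det A,\qquad \Phi(v)=\Psi(e^v)=e^v-1-v,
\]
where $A$ has positive eigenvalues. Both functions are nonnegative.

The Fej\'er kernel $F_n(x)=\sin^2(nx/2)/(n\sin^2(x/2))$ satisfies $\int F_n\,d\mu=1$ and $\sum_kF_n(\omega_k-\lambda)=n$. The expected periodogram is $f_n=F_n*f$. Let $T_k$ be the arc of length $2\pi/n$ centred at $\omega_k$, and let $\av{g}{T}$ be the average of $g$ over an arc $T$.

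The weights $w_k=w_{k,n}$ are positive definite matrices, indexed modulo $n$, with $w_{-k}=\overline{w_k}$. Let $C_n$ be the real block circulant matrix with blocks $n^{-1}\sum_kw_ke^{-i(s-t)\omega_k}$. Then $nK_n=\Xu'C_n^{-1}\Xu$. We call $\mathbb W_n=N(0,C_n)$ the Whittle measure and write $\mathbb P_n=N(0,\Gamma_n)$. Define
\[
R_n=C_n^{-1/2}\Gamma_nC_n^{-1/2},\qquad
\epsilon_k=w_k^{-1/2}f_n(\omega_k)w_k^{-1/2}-I .
\]
Thus $\epsilon_k$ is the relative bias of the periodogram as an estimator of $w_k$. The DFT transforms $R_n$ unitarily into the covariance matrix of $(w_k^{-1/2}J_n(\omega_k))_k$. We call this the \emph{frequency form} of $R_n$; its diagonal blocks are $I+\epsilon_k$. A bar, as in $\bar R_n$, marks the \emph{debiased weights} $w_k=f_n(\omega_k)$, for which $\epsilon_k=0$.

We study three differences:
\begin{align*}
Q_n&=n(K_n-\cL_n),\\
\Lambda_n&=Q_n+\log\det C_n-\log\det\Gamma_n=2\log(d\mathbb P_n/d\mathbb W_n),\\
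\widetilde\Lambda_n&=Q_n+\log\det C_n-n\textstyle\int\log\det f\,d\mu .
\end{align*}
The first is the quantity bounded by SRY. The second compares the full likelihoods. The third uses the Szeg\H{o} approximation of $\log\det\Gamma_n$, and is defined when $\log\det f$ is integrable. In that case the numbers $\delta_j=\log(\det\Gamma_{j+1}/\det\Gamma_j)-\int\log\det f\,d\mu$ decrease to zero (Wiener and Masani, 1957). Hence
\[
G_n=\widetilde\Lambda_n-\Lambda_n=\delta_0+\dots+\delta_{n-1}\ge0 .
\]
Taking expectations gives $\Ex Q_n=\tr(R_n-I)=\sum_k\tr\epsilon_k$ and
\begin{align}
\kappa_n&:=\Ex\Lambda_n=\Psi(R_n)=\bar\kappa_n+\sum_k\Psi(I+\epsilon_k),\label{eq:kappa}\\
\cB_n&:=\Ex\widetilde\Lambda_n=\kappa_n+G_n=\sum_k\int F_n(\omega_k-\lambda)\,\Psi\big(w_k^{-1}f(\lambda)\big)\,d\mu(\lambda).\label{eq:B}
\end{align}
If $\lambda_i$ are the eigenvalues of $R_n$ and the series is Gaussian, then
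\begin{equation}\label{eq:chi}
Q_n=\sum_i(\lambda_i-1)Z_i^2,\qquad \Lambda_n=\sum_i\{(\lambda_i-1)Z_i^2-\log\lambda_i\},
\end{equation}
with $Z_i$ independent standard normal variables.

We call the series \emph{linear of order $q$} if all its coordinates lie in the closed span of one sequence of independent standardised variables with bounded moments of order $2q$. Gaussian series are linear of every order.

\subsection{Motivation}

For the Gaussian AR(1) model with coefficient $\phi$ and unit innovation variance, SRY note that $Q_n=\phi^2(X_1^2+X_n^2)-2\phi X_1X_n$. Since $X_1$ and $X_n$ become independent, $Q_n$ converges in distribution to
\[
\frac{\phi}{1-\phi}Z^2-\frac{\phi}{1+\phi}Z'^2 ,
\]
where $Z$ and $Z'$ are independent standard normal variables. Here $|\phi|$ is the only nonzero canonical correlation between past and future. The Whittle measure joins the two ends of the sample, and so treats them as the past and the future of a single instant, although they are nearly independent. We show that in general each canonical correlation contributes one such term.

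\subsection{The complete DFT without short memory}

Let $\widehat X_{\tau,n}=\sum_{t=1}^n\phi_{t,n}(\tau)X_t$ be the best linear predictor of $X_\tau$ from $\Xu$. The complete DFT of SRY is
\begin{equation}\label{eq:Jt}
\widetilde J_n(\omega)=J_n(\omega)+n^{-1/2}\sum_{\tau\le0}\widehat X_{\tau,n}e^{i\tau\omega}+n^{-1/2}\sum_{\tau>n}\widehat X_{\tau,n}e^{i\tau\omega}.
\end{equation}
The next result turns the duality in their Remark 2.1 into a direct proof.

\begin{theorem}[Existence of the complete DFT]\label{th:dft}
The two series in \eqref{eq:Jt} converge if and only if $\sum_{r\ge0}c(r)e^{ir\omega}$ converges. If so, and $f$ is continuous at $\omega$, then
\[
\widetilde J_n(\omega)=n^{-1/2}f(\omega)\sum_{s=1}^n(\Gamma_n^{-1}\Xu)_s\,e^{is\omega}.
\]
At each such Fourier frequency, $\cov(\widetilde J_n(\omega_j),J_n(\omega_k))=f(\omega_j)\delta_{jk}$ for all $k$. If this applies at every $\omega_k$ and $f(\omega_k)$ is invertible, then $\cL_n=n^{-1}\sum_kJ_n(\omega_k)^*f(\omega_k)^{-1}\widetilde J_n(\omega_k)$. For mean corrected data the zero frequency is not needed.
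\end{theorem}
\pf See Appendix \ref{app:A}. \hfill$\Box$\medskip

By Dini's test the condition holds whenever $f$ is H\"older continuous near $\omega$. In their Section 7, SRY conjecture that the complete DFT, which they expand in the AR$(\infty)$ coefficients, is finite at nonzero frequencies for long memory ARFIMA series. Finiteness follows from Theorem \ref{th:dft}. We now show that the expansion converges as well.

Write $f=\sigma^2|\phi|^{-2}$, where $\phi(\omega)=1-\sum_{j\ge1}\phi_je^{-ij\omega}$ and $1/\phi(\omega)=\sum_{j\ge0}\psi_je^{-ij\omega}$. As in Inoue and Kasahara (2006), let $\beta_k=\sum_{j\ge0}\psi_j\phi_{k+j}$. Put $H=(\beta_{n+1+l+m})_{l,m\ge0}$ and $v_t=(\phi_{t+l})_{l\ge0}$. In terms of coefficients, the functions in Theorem 3.3 of SRY are
\[
\zeta^{(s)}_{t,n}(\omega)=\sum_{l\ge0}(H^{s-1}v_{t(s)})_l\,e^{-il\omega},
\]
where $t(s)=t$ for odd $s$ and $t(s)=n+1-t$ for even $s$.

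\begin{theorem}[The long memory conjecture]\label{th:conj}
For a causal, invertible ARFIMA series with $0<d<1/2$, and for $0<\omega<2\pi$ and $1\le t\le n$,
\[
\sum_{\tau\le0}\phi_{t,n}(\tau)e^{i\tau\omega}=\frac1{\phi(\omega)}\sum_{s\ge1}\zeta^{(s)}_{t,n}(\omega).
\]
All the series converge, and the sum over $s$ converges geometrically.
\end{theorem}
\pf See Appendix \ref{app:A}. \hfill$\Box$\medskip

The sum over $\tau>n$ follows by time reversal. Hence Theorem 7.1 of SRY holds for these series without its finiteness assumption.

\section{The difference in the likelihoods}\label{sec:main}

\subsection{A two-sided bound}\label{sec:two}

For $p=1$ let $u=\log f=\sum_r\alpha_re^{ir\omega}$ and $\ell_k=\av{u}{T_k}$, and define
\[
\cE_n=\sum_{r\ge1}\min(r,n)\,\alpha_r^2,\qquad
\cA_n=\sum_k\Phi(\ell_k-\log w_k),\qquad
[f]=\sup_T\av{f}{T}\av{f^{-1}}{T}.
\]
The sum $\cE_n$ measures the dependence in the series. The sum $\cA_n$ measures how far the weights are from the local geometric means of $f$. The Muckenhoupt condition $[f]<\infty$ allows jumps, and allows poles and zeros of the form $|\omega-\omega_0|^{-2d}$ with $|d|<1/2$.

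\begin{theorem}[Two-sided bound]\label{th:two}
Let the weights be arbitrary.
\begin{itemize}
\item[(i)] Suppose $\log\det f$ is integrable and the series is linear of order $q\ge2$. Then, for every $n$,
\[
\cB_n\le\|\widetilde\Lambda_n\|_q\le C(\cB_n+\cB_n^{1/2}),\qquad
\kappa_n\le\|\Lambda_n\|_q\le C(\kappa_n+\kappa_n^{1/2}),\qquad \kappa_n\le\cB_n .
\]
The constant depends only on $q$ and the moment bound.
\item[(ii)] Suppose $p=1$ and $[f]\le M$. Then, for every $n$,
\[
C^{-1}(\cE_n+\cA_n)\le\cB_n\le C(\cE_n+\cA_n).
\]
The constant depends only on $M$.
\end{itemize}
\end{theorem}
\pf See Appendix \ref{app:B}. \hfill$\Box$

\begin{remark}
Suppose $\log f$ has bounded variation and the weights are standard. Then $\sum_k|\ell_k-\log w_k|$ is bounded, and so are $\cA_n$ and $\widetilde\Lambda_n-Q_n$. Therefore $1+n\|\cL_n-K_n\|_q\asymp1+\cE_n$.
\end{remark}

\begin{remark}
At a fixed $n$, the lower bound by $\cE_n$ cannot hold for $Q_n$ or $\Lambda_n$ in general. For $f=1+(\cos2n\omega-\cos3n\omega)/4$ we have $\Gamma_n=C_n=I$, although $[f]\le3$ and $\cE_n\asymp n$. The next section shows that such coincidences cannot persist as $n\to\infty$ with $f$ fixed.
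\end{remark}

\subsection{When the difference is of order $1/n$}\label{sec:iff}

Let $\rho_{1,m}\ge\rho_{2,m}\ge\cdots$ be the canonical correlations between $(X_{-m},\dots,X_{-1})$ and $(X_0,\dots,X_{m-1})$, followed by zeros. By the min--max principle they increase with $m$. Their limits $\rho_j$ are the canonical correlations between past and future. Define
\[
\cD(f)=\iint\frac{\tr\{f(x)f(y)^{-1}+f(y)f(x)^{-1}-2I\}}{|e^{ix}-e^{iy}|^2}\,d\mu(x)\,d\mu(y),
\]
with $\cD(f)=\infty$ unless $f$ is invertible almost everywhere.

The number $\bar\kappa_n=\sum_k\log\det f_n(\omega_k)-\log\det\Gamma_n$ measures the total dependence among the DFT ordinates. By \eqref{eq:kappa} it is the least value of $\kappa_n$ over all weights. Its limit always exists.

\begin{theorem}[The dependence among the DFT ordinates]\label{th:szego}
For every $f$, with both sides in $[0,\infty]$,
\[
\cD(f)=\sum_j\frac{2\rho_j^2}{1-\rho_j^2},\qquad
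\lim_{n\to\infty}\bar\kappa_n=\sum_j\Big\{\frac{2\rho_j^2}{1-\rho_j^2}+\log(1-\rho_j^2)\Big\}.
\]
A term with $\rho_j=1$ is read as $+\infty$. The limit lies between $\cD(f)/2$ and $\cD(f)$. For $p=1$, $\cD(f)<\infty$ if and only if $\log f$ is integrable and $\sum_{r\ge1}r\alpha_r^2<\infty$.
\end{theorem}
\pf See Appendix \ref{app:C}. \hfill$\Box$\medskip

The last condition is that of the strong Szeg\H{o} theorem. It is also the classical condition for past and future to have finite mutual information (Ibragimov and Rozanov, 1978, Chapter IV). We can now state the optimal form of the $O(n^{-1})$ bound.

\begin{theorem}[Necessary and sufficient conditions]\label{th:iff}
Let the series be Gaussian, with any dimension, spectral density and weights.
\begin{itemize}
\item[(i)] $\cL_n-K_n=O_p(n^{-1})$ if and only if $\cD(f)<\infty$ and both $\sum_k\tr\epsilon_k$ and $\sum_k\tr\epsilon_k^2$ are bounded in $n$. These conditions give $\|\cL_n-K_n\|_q=O(n^{-1})$ for every series with spectral density $f$ that is linear of order $q\ge2$.
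\item[(ii)] The following are equivalent: $\Lambda_n=O_p(1)$; the measures $\mathbb P_n$ and $\mathbb W_n$ are mutually contiguous; $\cD(f)<\infty$ and $\sum_k\Psi(I+\epsilon_k)$ is bounded. For $p=1$ they hold if and only if $\log f$ is integrable, $\sum_{r\ge1}r\alpha_r^2<\infty$ and $\cA_n$ is bounded.
\end{itemize}
\end{theorem}
\pf See Appendix \ref{app:C}. \hfill$\Box$\medskip

For the debiased likelihood, the condition in both parts is simply $\cD(f)<\infty$. If $\cD(f)=\infty$, no choice of weights attains the rate $O_p(n^{-1})$.

\begin{corollary}[The critical exponent]\label{cor:half}
Suppose $f$ is continuous and positive definite, $\sum_r|r|^{1/2}\|c(r)\|<\infty$, and the weights are standard. Then $\cD(f)<\infty$ and $\sum_k\tr\epsilon_k^2\to0$, so $\mathbb P_n$ and $\mathbb W_n$ are mutually contiguous. Contiguity can fail if $1/2$ is replaced by any smaller exponent.
\end{corollary}
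\pf Since $f^{-1}$ is bounded, Parseval's identity gives $\cD(f)\le C\sum_r|r|\,\|c(r)\|^2<\infty$. Also $\sup_\omega\|f_n-f\|\le\sum_r\min(|r|/n,1)\|c(r)\|=o(n^{-1/2})$, by dominated convergence. For the last claim take $f=1+\frac14\sum_{j\ge1}2^{-j/2}\cos(2^j\omega)$, for which $\cD(f)\asymp\sum_r|r|c(r)^2=\infty$. \hfill$\Box$

\subsection{The limiting distribution}\label{sec:law}

\begin{theorem}[Limit laws]\label{th:law}
Let the series be Gaussian.
\begin{itemize}
\item[(i)] If $\cD(f)<\infty$ and $\sum_k\tr\epsilon_k^2\to0$, then $\Lambda_n$ converges in distribution to
\[
\sum_j\Big\{\frac{\rho_j}{1-\rho_j}Z_j^2-\frac{\rho_j}{1+\rho_j}Z_j'^2+\log(1-\rho_j^2)\Big\},
\]
where the $Z_j$ and $Z_j'$ are independent standard normal variables.
\item[(ii)] If $p=1$, $[f]<\infty$, $\cD(f)=\infty$ and $\sup_{n,k}\epsilon_k<\infty$, then $\var Q_n\to\infty$ and $(Q_n-\Ex Q_n)/(\var Q_n)^{1/2}$ converges in distribution to $N(0,1)$.
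\end{itemize}
\end{theorem}
\pf See Appendix \ref{app:C}. \hfill$\Box$\medskip

The proof of (i) shows that the extreme eigenvalues of $R_n$ tend to $1/(1\mp\rho_j)$. For positive scalar symbols with summable coefficients, limits of this form are due to Chan and Strang (1989). Here $f$ may be unbounded and matrix valued, and the remaining eigenvalues are controlled as well.

\subsection{Bounds that do not depend on the distribution}\label{sec:free}

The bound of SRY comes from the entrywise norm of $\Gamma_n^{-1}-C_n^{-1}$, and so needs neither linearity nor a correct model. The trace norm has a similar use. Let $p=1$ and $q\ge1$, and suppose the data form any random vector $Y$ with $\|a'Y\|_{2q}^2\le L\,a'\Gamma_na$ for all $a$. For $q=1$ this includes every zero mean stationary series whose spectral density is at most $Lf$. Diagonalising $\Gamma_n^{1/2}C_n^{-1}\Gamma_n^{1/2}$ gives
\begin{equation}\label{eq:S1}
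\|Y'(C_n^{-1}-\Gamma_n^{-1})Y\|_q\le L\,\|R_n-I\|_{S_1}.
\end{equation}
For $q=L=1$, equality is attained by $Y=\pm\sqrt n\,\Gamma_n^{1/2}e$, where $e$ is drawn uniformly from an orthonormal eigenbasis of that matrix and the sign is random.

\begin{theorem}[Entrywise and trace norm bounds]\label{th:free}
Let $p=1$, let $f$ be continuous and positive, and let the weights be standard.
\begin{itemize}
\item[(i)] $\sup_n\|\Gamma_n^{-1}-C_n^{-1}\|_{\ell^1}<\infty$ if and only if $\sum_r|r||c(r)|<\infty$.
\item[(ii)] $\sup_n\|R_n-I\|_{S_1}<\infty$ if and only if $f$ belongs to the Besov space $B^1_{1,1}$.
\end{itemize}
\end{theorem}
\pf See Appendix \ref{app:C}. \hfill$\Box$\medskip

Part (i) extends Theorem 3.2 of SRY to $K=1$ and shows that the entrywise norm can give no more. The class in (ii) is strictly larger. For example, it contains every $f$ with a H\"older continuous derivative.

\section{Long memory and antipersistence}\label{sec:long}

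Let $p=1$ and
\begin{equation}\label{eq:fd}
f(\omega)=|1-e^{i\omega}|^{-2d}f^*(\omega),\qquad d<1/2,\quad d\ne0,
\end{equation}
where $f^*$ is continuous and positive and its Fourier coefficients satisfy $\sum_r|r||c^*(r)|<\infty$. This includes ARFIMA models and fractional Gaussian noise. We use the standard weights for $\omega_k\ne0$, and $w_0=f_n(0)$. The zero frequency term of $nK_n$ then has mean one, so omitting it changes $Q_n$ by $O_p(1)$. Define
\[
\mathsf m(d)=\frac{2d}{\pi}\tan(\pi d),\qquad
\mathsf v(d)=\frac4{\pi^2}\tan^2(\pi d)\{1+\pi d\tan(\pi d)\}.
\]

\begin{theorem}[The error for every memory parameter]\label{th:long}
Suppose \eqref{eq:fd} holds.
\begin{itemize}
\item[(i)] If $0<|d|<1/2$, then $\Ex Q_n=\mathsf m(d)\log n+O(1)$ and $\|R_n-I\|_{S_1}\asymp\log n$. If the series is linear of order $q\ge2$, then $\|\cL_n-K_n\|_q\sim\mathsf m(d)\,n^{-1}\log n$. If it is Gaussian, then
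\[
\frac{n(K_n-\cL_n)-\mathsf m(d)\log n}{\sqrt{\log n}}\longrightarrow N(0,\mathsf v(d))\quad\text{in distribution}.
\]
\item[(ii)] If the series is linear of order $q\ge2$, then, as $n\to\infty$,
\[
\|\cL_n-K_n\|_q\asymp
\begin{cases}n^{-1}\log^2n,&d=-1/2,\\ n^{-2d-2},&d<-1/2.\end{cases}
\]
\end{itemize}
\end{theorem}
\pf See Appendix \ref{app:D}. \hfill$\Box$\medskip

By \eqref{eq:S1}, the upper bound $O(n^{-1}\log n)$ in (i) also holds without linearity and under misspecification of the kind described there. Since $\alpha_r=d/r$ when $f^*=1$, and $f^*$ contributes a finite amount to $\sum_r r\alpha_r^2$, we have $\cD(f)=\infty$. Thus no Whittle measure, debiased or not, is mutually contiguous with the law of a Gaussian series satisfying \eqref{eq:fd}.

\section{Concluding remarks and discussion}

The Whittle likelihood can attain the rate $O_p(n^{-1})$ exactly when past and future share a finite amount of information. What remains is a condition on the weights, which the debiased weights always meet. Long memory in the invertible range costs a factor $\log n$, with a constant that diverges as $|d|\to1/2$.

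Our results concern the likelihoods at a fixed spectral density. We have not treated their derivatives in a parameter, which would be needed to compare the biases of the two estimators under long memory. The explicit bound in Theorem \ref{th:two}(ii) and the constants in Theorem \ref{th:long} are proved only for scalar series.

\appendix

\section{Proof of Theorems \ref{th:dft} and \ref{th:conj}}\label{app:A}

\noindent\textbf{PROOF of Theorem \ref{th:dft}.} Put $\widetilde X_s=(\Gamma_n^{-1}\Xu)_s$ and $\Xi(\omega)=\sum_s\widetilde X_se^{is\omega}$. The normal equations give $\widehat X_{\tau,n}=\sum_sc(\tau-s)\widetilde X_s$ for every $\tau\in\mathbb Z$. Hence
\[
\sum_{\tau=N_1}^{N_2}\widehat X_{\tau,n}e^{i\tau\omega}=\sum_{s=1}^n\Big(\sum_{r=N_1-s}^{N_2-s}c(r)e^{ir\omega}\Big)\widetilde X_se^{is\omega}.
\]
Since $c(r)\to0$, the shift by $s$ of an end point that tends to $\pm\infty$ has a vanishing effect. The vector $\Xi(\omega)$ has a nonsingular covariance matrix, and $c(-r)=c(r)'$. This proves the criterion for convergence. It also gives $\widetilde J_n(\omega)=n^{-1/2}(\sum_rc(r)e^{ir\omega})\Xi(\omega)$, and at a continuity point the sum equals $f(\omega)$ by Fej\'er's theorem.

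The covariance identity follows from $\cov(\widetilde X_s,X_t)=\delta_{st}I$. Finally, Parseval's identity gives $n\cL_n=n^{-1/2}\sum_kJ_n(\omega_k)^*\Xi(\omega_k)$ for any data vector. For mean corrected data, $J_n(0)=0$. \hfill$\Box$\medskip

\noindent\textbf{PROOF of Theorem \ref{th:conj}.} We use the standard estimates $\phi_j=O(j^{-1-d})$, $\psi_j=O(j^{d-1})$ and $c(j)=O(j^{2d-1})$. Put $a_j=\phi_{t,n}(-j)$ and $a'_j=\phi_{n+1-t,n}(-j)=\phi_{t,n}(n+1+j)$ for $j\ge0$. By the normal equations both are $O(j^{2d-1})$.

For $l\ge0$ the backward innovation $X_{-l}-\sum_{j\ge1}\phi_jX_{j-l}$ is uncorrelated with $\Xu$. Project it on $\Xu$ and take the coefficient of $X_t$. This gives
\[
y_l:=a_l-\sum_{j=1}^l\phi_ja_{l-j}=\phi_{t+l}+\sum_{j\ge0}\phi_{n+1+l+j}\,a'_j .
\]
The right side is $O(l^{d-1})$, so $y\in\ell^2$. Define $y'$ from $a'$ in the same way. Substituting $a'=\psi*y'$, which leads to an absolutely convergent double sum, we obtain $y=v_t+Hy'$. Likewise $y'=v_{n+1-t}+Hy$.

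For $k\ge1$, $-\beta_k$ is a Fourier coefficient of the phase function $\phi/\overline\phi$. The Hankel matrix $(\beta_{1+l+m})$ has norm equal to the cosine of the angle between past and future. This is less than one for $|d|<1/2$ (Helson and Szeg\H{o}, 1960). As $H$ is a submatrix, $\|H\|<1$. Therefore $y'=\sum_{s\ge2}H^{s-2}v_{t(s)}$ in $\ell^2$.

The phase function is smooth on $[0,2\pi]$, with different values at the two ends. Integration by parts gives $\beta_k=\beta/k+O(k^{-2})$ for a constant $\beta$. Fix $\omega\in(0,2\pi)$. By partial summation, the sums $\sum_{l\le N}\beta_{n+1+l+m}e^{-il\omega}$ converge as $N\to\infty$ and are bounded by $C/(m+1)$. Hence $x\mapsto\sum_l(Hx)_le^{-il\omega}$ is a well defined bounded functional on $\ell^2$. It follows that $|\zeta^{(s)}_{t,n}(\omega)|\le C\|H\|^{s-2}$ for $s\ge2$, and that
\[
\sum_ly_le^{-il\omega}=\sum_{s\ge1}\zeta^{(s)}_{t,n}(\omega).
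\]
The series $\sum_ja_je^{-ij\omega}$ converges by Theorem \ref{th:dft}, and $\sum_j|\phi_j|<\infty$. By Mertens' theorem on Cauchy products, the left side equals $\phi(\omega)\sum_ja_je^{-ij\omega}$. \hfill$\Box$

\section{Proof of Theorem \ref{th:two}}\label{app:B}

\subsection{Proof of part (i)}

Since $(\sqrt x-1)^2\le\Psi(x)$, we have $|x-1|\le2\Psi(x)^{1/2}+\Psi(x)$. Applying this to the eigenvalues of $R_n$ gives
\begin{equation}\label{eq:HS}
\|R_n-I\|_{S_2}\le2\kappa_n^{1/2}+\kappa_n .
\end{equation}
Write $\Gamma_n^{-1/2}\Xu=V\varepsilon$, where $\varepsilon$ is the independent sequence and $VV'=I$. Then $Q_n=\varepsilon'A\varepsilon$ with $\|A\|_{S_2}=\|R_n-I\|_{S_2}$. For $q\ge2$, Whittle (1960) proved that $\|\varepsilon'A\varepsilon-\tr A\|_q\le C_q\sup_i\|\varepsilon_i\|_{2q}^2\|A\|_{S_2}$. This extends to infinite sums by Fatou's lemma. Thus
\begin{equation}\label{eq:W}
\|Q_n-\Ex Q_n\|_q\le C\|R_n-I\|_{S_2}.
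\end{equation}
Now $\Lambda_n-\kappa_n=\widetilde\Lambda_n-\cB_n=Q_n-\Ex Q_n$ and $\kappa_n=\cB_n-G_n\le\cB_n$. This gives the upper bounds. The lower bounds are Jensen's inequality. \hfill$\Box$

\subsection{Some auxiliary lemmas}

In the rest of this appendix and in Appendix \ref{app:C}, $|x-y|$ denotes distance on the circle. We use $\Phi(v)\ge e^{-1}\min(v^2,|v|)$. Together with the identity $\Phi(a+b)=e^b\Phi(a)+\Phi(b)+a(e^b-1)$, this gives
\begin{equation}\label{eq:shift}
\Phi(a+b)\le C_L\{\Phi(a)+b^2\}\qquad(|b|\le L).
\end{equation}
For $y\in T_k$ put
\[
W_n(x,y)=nF_n(\omega_k-x)=\frac{\sin^2(nx/2)}{\sin^2((\omega_k-x)/2)} .
\]

\begin{lemma}\label{lem:star}
For any $p$, if $\log\det f$ is integrable, then
\[
\bar\cB_n\le\cB_n^*:=\iint W_n(x,y)\,\Psi\big(f(y)^{-1}f(x)\big)\,d\mu(x)\,d\mu(y).
\]
Moreover $W_n(x,y)\le C\min(n^2,|x-y|^{-2})$.
\end{lemma}
\pf As a function of $w_k$, the $k$th term of \eqref{eq:B} is smallest at $w_k=f_n(\omega_k)$. Compare it with its value at $w_k=f(y)$, and average over $y\in T_k$. The kernel bound follows from $F_n\le n$ and $|y-\omega_k|\le\pi/n$. \hfill$\Box$\medskip

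From here to the end of this appendix, $p=1$, $[f]\le M$, and constants depend only on $M$.

\begin{lemma}\label{lem:cz}
For any arc $T$, with $v=u-\av uT$, we have $\av{\Phi(v)}T\asymp\av{\Phi(-v)}T\asymp\av{v^2}T$.
\end{lemma}
\pf Each of $\Phi(v)$, $\Phi(-v)$ and $v^2/2$ lies between $e^{-1}\min(v^2,|v|)$ and $\Phi(|v|)$. It therefore suffices to show that $\av{\Phi(|v|)}T\le CM\av{\min(v^2,|v|)}T$.

We use a Calder\'on--Zygmund decomposition. Take the maximal dyadic subarcs $S$ of $T$, possibly $T$ itself, with $\av{|v|}S>1$. Then $|\av vS|\le2$. By Jensen's inequality, $\av{e^{\pm(u-\av uS)}}S\le M$, so $\av{\Phi(|v|)}S\le2e^2M$. On the other hand $\av{\min(v^2,|v|)}S\ge\av{|v|}S-1/4\ge3/4$. Outside these arcs $|v|\le1$ almost everywhere, and there $\Phi(|v|)\le v^2$. \hfill$\Box$

\begin{lemma}\label{lem:op}
Let $C_n^\circ$ be the circulant with weights $e^{\ell_k}$. Then $\Gamma_n\le C\,C_n^\circ$, and $f_n(\omega_k)\asymp e^{\ell_k}$.
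\end{lemma}
\pf Since $[f^{-1}]\le M$, the maximal operator $\mathcal M$ and the Riesz projection are bounded on $L^2(f^{-1})$, with norms depending only on $M$ (Muckenhoupt, 1972; Hunt, Muckenhoupt and Wheeden, 1973).

Let $P(\lambda)=\sum_{t=1}^nx_te^{it\lambda}$, and let $g$ have norm one in $L^2(f^{-1})$. Let $P_1$ be the part of the Fourier series of $g$ with frequencies $1,\dots,n$. Its norm in $L^2(f^{-1})$ is at most $C$. From $P_1=(2F_{2n}-F_n)*P_1$ we get $|P_1(\omega_k)|\le C\inf_{T_k}\mathcal MP_1$. Also $e^{-\ell_k}\le\av{f^{-1}}{T_k}$. Hence $n^{-1}\sum_ke^{-\ell_k}|P_1(\omega_k)|^2\le C$, and
\[
\Big|\int P\overline g\,d\mu\Big|^2=\Big|\frac1n\sum_kP(\omega_k)\overline{P_1(\omega_k)}\Big|^2\le\frac Cn\sum_ke^{\ell_k}|P(\omega_k)|^2=C\,x^*C_n^\circ x .
\]
The supremum of the left side over $g$ is $x^*\Gamma_nx$. Taking $x_t=e^{-it\omega_k}$ gives $f_n(\omega_k)\le Ce^{\ell_k}$. The reverse inequality holds because $F_n(\omega_k-\lambda)\ge4n/\pi^2$ on $T_k$. \hfill$\Box$

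\subsection{Proof of part (ii)}

\noindent\underline{Step 1: $\cB_n\asymp\bar\cB_n+\cA_n$.} Put $b_k=\log f_n(\omega_k)-\ell_k$, which is bounded by Lemma \ref{lem:op}. In the $k$th term of \eqref{eq:B}, keep only the integral over $T_k$ and apply Jensen's inequality. This gives $\bar\cB_n\ge4\pi^{-2}\sum_k\Phi(-b_k)$, so $\sum_kb_k^2\le C\bar\cB_n$. By \eqref{eq:kappa},
\[
\cB_n=\bar\cB_n+\sum_k\Phi(b_k+\ell_k-\log w_k).
\]
Now apply \eqref{eq:shift} in both directions. In particular $\cB_n^\circ\asymp\bar\cB_n$, where $\cB_n^\circ$ corresponds to the weights $e^{\ell_k}$.

\smallskip\noindent\underline{Step 2: $\bar\cB_n\le C\cE_n$.} For an arc $T$, with $v=u-\av uT$, the average of $\Psi(f(x)/f(y))$ over $T\times T$ is
\[
\av fT\av{f^{-1}}T-1=\av{\Phi(v)}T+\av{e^v}T\av{\Phi(-v)}T\le C\av{v^2}T ,
\]
by Lemma \ref{lem:cz}. For $0\le t\le\pi$ we have $\min(n^2,t^{-2})\le C\int_{1/n}^{2\pi}h^{-4}(h-t)_+\,dh$. Further, $(h-|x-y|)_+$ is at most the length of the set of $z$ for which the arc $[z,z+h]$ contains $x$ and $y$. By Parseval's identity, the variance of $u$ on $[z,z+h]$, averaged over $z$, equals
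\[
\sum_{r\ne0}\alpha_r^2\Big\{1-\frac{\sin^2(rh/2)}{(rh/2)^2}\Big\}\le\sum_r\alpha_r^2\min(1,r^2h^2).
\]
Combining these facts with Lemma \ref{lem:star} gives
\[
\bar\cB_n\le C\sum_r\alpha_r^2\int_{1/n}^{2\pi}h^{-2}\min(1,r^2h^2)\,dh\le C\sum_r\min(|r|,n)\alpha_r^2=2C\cE_n .
\]

\smallskip\noindent\underline{Step 3: $\cE_n\le C\cB_n^\circ$.} Let $V_k=\av{(u-\ell_k)^2}{T_k}$, and let $d_{jk}$ be the distance from $j$ to $k$ modulo $n$. The integrals over $T_k$ in \eqref{eq:B}, together with Lemma \ref{lem:cz}, give $\sum_kV_k\le C\cB_n^\circ$.

For $j\ne k$ and $\lambda\in T_j$ we have $F_n(\omega_k-\lambda)\ge C^{-1}d_{jk}^{-2}\,n\sin^2(n\lambda/2)$. The measure $2n\sin^2(n\lambda/2)\,d\mu$ is a probability measure on $T_j$. Under it, $u$ has mean $\ell_j+a_j$ with $a_j^2\le2V_j$. If $\ell_j\ge\ell_k$, Jensen's inequality and $\Phi(v)\ge v_+^2/2$ give
\[
Cd_{jk}^2\int_{T_j}F_n(\omega_k-\lambda)\,\Phi(u(\lambda)-\ell_k)\,d\mu\ \ge\ \Phi(\ell_j-\ell_k+a_j)\ \ge\ \tfrac14(\ell_j-\ell_k)^2-V_j .
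\]
Summing over these pairs shows that $\sum_{j\ne k}d_{jk}^{-2}(\ell_j-\ell_k)^2\le C\cB_n^\circ$. Finally, by Parseval's identity,
\[
4\cE_n=\iint nF_n(x-y)\{u(x)-u(y)\}^2\,d\mu\,d\mu\le C\sum_{j,k}\frac{(\ell_j-\ell_k)^2+V_j+V_k}{(1+d_{jk})^2}\le C\cB_n^\circ .
\]
The three steps prove (ii). \hfill$\Box$

\section{Proof of Theorems \ref{th:szego}--\ref{th:free}}\label{app:C}

\subsection{Some auxiliary lemmas}

\begin{lemma}\label{lem:D}
We have $\cD(f)=2\sum_j\rho_j^2/(1-\rho_j^2)$.
\end{lemma}
\pf Give vector valued functions the inner product $(g,h)=\int h^*fg\,d\mu$. On trigonometric polynomials define the form $a(g,h)=(\Pi g,h)-(g,\Pi h)$, where $\Pi$ deletes the negative frequencies. For $g=\xi e^{is\lambda}$ and $h=\eta e^{it\lambda}$ its value is $\eta^*a_{ts}\xi$, where
\[
a_{ts}=(1_{s\ge0}-1_{t\ge0})\,c(t-s).
\]
The polynomials with frequencies in $[-m,m)$ split into orthogonal planes, each spanned by a pair of canonical variates. On a plane with correlation $\rho$, the Gram matrix is $\left(\begin{smallmatrix}1&\rho\\\rho&1\end{smallmatrix}\right)$ and the form is $\pm\left(\begin{smallmatrix}0&\rho\\-\rho&0\end{smallmatrix}\right)$. Its squared Hilbert--Schmidt norm there is $2\rho^2/(1-\rho^2)$. Let $m\to\infty$. Since polynomials are dense, $2\sum_j\rho_j^2/(1-\rho_j^2)$ is the squared Hilbert--Schmidt norm of $a$ on $L^2(f)$, finite or not.

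If this norm is finite, then $a$ has a kernel $A(x,y)=f(x)^{1/2}\Theta(x,y)f(y)^{1/2}$, where $\Theta\in L^2$ has the same norm as $a$. Here $A$ is integrable and $a_{ts}=\iint e^{-itx}A(x,y)e^{isy}\,d\mu\,d\mu$. Since $a_{ts}-a_{t-1,s-1}=(\delta_{s0}-\delta_{t0})c(t-s)$, comparing Fourier coefficients gives
\begin{equation}\label{eq:ker}
(1-e^{i(x-y)})A(x,y)=f(x)-f(y).
\end{equation}
Thus $\ker f(y)\subset\ker f(x)$ for almost all $(x,y)$. Integrating in $x$ gives $\ker f(y)\subset\ker c(0)=\{0\}$ for almost all $y$. Solving \eqref{eq:ker} for $\Theta$ now gives $\iint\|\Theta\|_{S_2}^2\,d\mu\,d\mu=\cD(f)$.

Conversely, suppose $\cD(f)<\infty$, and define $A$ by \eqref{eq:ker}. Then $\Theta\in L^2$ and $A$ is integrable. The Fourier coefficients of $A$ differ from $a_{ts}$ by a constant along each diagonal. That constant is zero by the Riemann--Lebesgue lemma. Hence $a$ is Hilbert--Schmidt. \hfill$\Box$

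\begin{lemma}\label{lem:ends}
Let $\lambda_j^+$ and $\lambda_j^-$ be the $j$th largest and $j$th smallest eigenvalues of $\bar R_n$. For each $j$,
\[
\liminf_{n\to\infty}\lambda_j^+\ge\frac1{1-\rho_j},\qquad\limsup_{n\to\infty}\lambda_j^-\le\frac1{1+\rho_j}.
\]
The same holds for $R_n$ if $\max_k\|\epsilon_k\|\to0$.
\end{lemma}
\pf Restrict $\Gamma_n$ and $\bar C_n$ to the times $n-m+1,\dots,n,1,\dots,m$, in that order. The $(s,t)$ block of $\bar C_n$ is the sum of $(1-|r|/n)_+c(r)$ over $r\equiv s-t\pmod n$. Since $c(r)\to0$, the two restrictions converge to $\Gamma_m\oplus\Gamma_m$ and $\Gamma_{2m}$ respectively. The eigenvalues of $\Gamma_{2m}^{-1}(\Gamma_m\oplus\Gamma_m)$ are $1/(1\pm\rho_{j,m})$ for $j\le mp$. Apply the min--max principle to $x'\Gamma_nx/x'\bar C_nx$, and let $m\to\infty$. If $\max_k\|\epsilon_k\|\to0$, then $x'C_nx/x'\bar C_nx\to1$ uniformly in $x$. \hfill$\Box$

\begin{lemma}\label{lem:weights}
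If $\|R_n-I\|_{S_2}\le L$, then $\sum_k\tr\epsilon_k^2\le L^2$ and $\|\bar R_n-I\|_{S_2}\le C(L,p)$. Conversely, bounds on the last two quantities give a bound on $\|R_n-I\|_{S_2}$.
\end{lemma}
\pf Use the frequency forms. The diagonal blocks of $R_n-I$ are the $\epsilon_k$, and those of $\bar R_n-I$ vanish. We have $(R_n)_{jk}=B_j(\bar R_n)_{jk}B_k^*$, where $B_k=w_k^{-1/2}f_n(\omega_k)^{1/2}$ and $B_kB_k^*=I+\epsilon_k$. The converse follows at once.

For the first claim let $N=\{k:\|\epsilon_k\|>1/2\}$, so that $|N|\le4L^2$. Outside $N$ we have $\|B_k^{-1}\|^2\le2$. Hence the part of $\bar R_n-I$ indexed by $N^c\times N^c$ has Hilbert--Schmidt norm at most $2L$. The norm of a positive semidefinite matrix is at most the sum of the norms of two complementary principal blocks, so $\|\bar R_n\|\le1+2L+p|N|$. Each of the $p|N|$ remaining rows has squared length $(\bar R_n^2)_{ii}\le\|\bar R_n\|$, and the same holds for the columns. \hfill$\Box$

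\subsection{Proofs of the theorems}

\noindent\textbf{PROOF of Theorem \ref{th:szego}.} The first identity is Lemma \ref{lem:D}. Let $\kappa_\infty$ be the claimed limit. Note that
\[
\Psi\Big(\frac1{1-\rho}\Big)+\Psi\Big(\frac1{1+\rho}\Big)=\frac{2\rho^2}{1-\rho^2}+\log(1-\rho^2)\in\Big[\frac{\rho^2}{1-\rho^2},\frac{2\rho^2}{1-\rho^2}\Big].
\]
The function $\Psi$ is nonnegative and monotone on each side of $1$. Lemma \ref{lem:ends} therefore gives $\liminf\bar\kappa_n\ge\kappa_\infty\ge\cD(f)/2$. This settles the limit when $\cD(f)=\infty$.

Suppose next that $\log\det f$ is integrable. We have
\[
-\sum_j\log(1-\rho_{j,m}^2)=2\log\det\Gamma_m-\log\det\Gamma_{2m}=\sum_{j<m}(\delta_j-\delta_{j+m}).
\]
Monotone convergence gives
\begin{equation}\label{eq:G}
\lim_{n\to\infty}G_n=-\sum_j\log(1-\rho_j^2).
\end{equation}

Now let $\cD(f)<\infty$. Then $\iint\tr f(x)f(y)^{-1}\,d\mu\,d\mu<\infty$, so $f^{-1}$ and $\log\det f$ are integrable. By symmetry in $x$ and $y$, the nonnegative function
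\[
h(x,y)=\frac{\Psi(f(y)^{-1}f(x))}{\sin^2((x-y)/2)}
\]
has integral $2\cD(f)$. The function $W_n(x,y)\sin^2((x-y)/2)-\sin^2(nx/2)$ is uniformly bounded by Lemma \ref{lem:star}, and tends to zero for $x\ne y$. By dominated convergence and the Riemann--Lebesgue lemma,
\[
\cB_n^*=\iint h(x,y)\sin^2(nx/2)\,d\mu\,d\mu+o(1)\longrightarrow\cD(f).
\]
Since $\bar\kappa_n\le\cB_n^*-G_n$, equation \eqref{eq:G} and Lemma \ref{lem:D} give $\limsup\bar\kappa_n\le\kappa_\infty$.

For $p=1$, the sharp strong Szeg\H{o} theorem states that $\lim G_n=\sum_{r\ge1}r\alpha_r^2\in[0,\infty]$ whenever $f$ and $\log f$ are integrable (Golinskii and Ibragimov, 1971; see Simon, 2004). The series in \eqref{eq:G} and in Lemma \ref{lem:D} converge together. This proves the last claim. \hfill$\Box$\medskip

\noindent\textbf{PROOF of Theorem \ref{th:iff}.} By \eqref{eq:W}, the $L^4$ and $L^2$ norms of the variables in \eqref{eq:chi} are uniformly comparable. By the Paley--Zygmund inequality, each of these sequences is bounded in probability if and only if it is bounded in $L^2$.

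(i) We have $\Ex Q_n^2=(\sum_k\tr\epsilon_k)^2+2\|R_n-I\|_{S_2}^2$. In view of Lemma \ref{lem:weights}, it remains to show that $\|\bar R_n-I\|_{S_2}$ is bounded if and only if $\cD(f)<\infty$. If $\cD(f)<\infty$, use Theorem \ref{th:szego} and \eqref{eq:HS}. In the other direction, Lemmas \ref{lem:D} and \ref{lem:ends} give
\begin{equation}\label{eq:low}
\liminf_{n\to\infty}\|\bar R_n-I\|_{S_2}^2\ge\sum_j\frac{\rho_j^2}{(1-\rho_j)^2}\ge\frac{\cD(f)}2 .
\end{equation}
The statement for linear series follows from \eqref{eq:W}.

(ii) By \eqref{eq:HS} and \eqref{eq:W}, $\Lambda_n=O_p(1)$ if and only if $\kappa_n$ is bounded. By \eqref{eq:kappa} and Theorem \ref{th:szego}, this is equivalent to the third statement.

Contiguity implies that the log-likelihood ratio $\Lambda_n/2$ is bounded in probability. Conversely, suppose $\kappa_n$ is bounded. Then the eigenvalues of $R_n$ stay in a compact subset of $(0,\infty)$, so $\Psi(R_n^{-1})\le C\Psi(R_n)$. Both Kullback--Leibler divergences between $\mathbb P_n$ and $\mathbb W_n$ are therefore bounded, which implies mutual contiguity.

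Finally let $p=1$ and $\cD(f)<\infty$. Restricting the integral $\cD(f)$ to $T\times T$ gives $[f]\le1+2\pi^2\cD(f)$. The sequences $\cE_n$ and $G_n$ are bounded. By Theorem \ref{th:two}(ii), $\kappa_n=\cB_n-G_n$ is bounded if and only if $\cA_n$ is. \hfill$\Box$\medskip

\noindent\textbf{PROOF of Theorem \ref{th:law}.} (i) By \eqref{eq:kappa} and Theorem \ref{th:szego},
\[
\sum_i\Psi(\lambda_i)\to\sum_j\Big\{\Psi\Big(\frac1{1-\rho_j}\Big)+\Psi\Big(\frac1{1+\rho_j}\Big)\Big\}<\infty .
\]
By Lemma \ref{lem:ends}, each $\Psi(\lambda_j^\pm)$ has lower limit at least the corresponding term on the right. Hence $\lambda_j^\pm\to1/(1\mp\rho_j)$ for each $j$. Moreover, given $\eta>0$, there is an $N$ such that the eigenvalues other than $\lambda_1^\pm,\dots,\lambda_N^\pm$ contribute less than $\eta$ to $\kappa_n$ for large $n$. By the argument for \eqref{eq:HS}, their contribution to $\Lambda_n$ in \eqref{eq:chi} has $L^2$ norm $O(\eta+\sqrt\eta)$. The limiting series converges in $L^2$ for the same reason. Letting $\eta\to0$ proves (i).

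(ii) Lemma \ref{lem:op} and the bound on $\epsilon_k$ show that $\|R_n\|$ is bounded. By \eqref{eq:low} and Lemma \ref{lem:weights}, $\|R_n-I\|_{S_2}\to\infty$. Apply Lyapunov's theorem to \eqref{eq:chi}. \hfill$\Box$\medskip

\noindent\textbf{PROOF of Theorem \ref{th:free}.} If $c$ is summable, then
\begin{equation}\label{eq:alias}
C_n-\Gamma_n=\sum_{l\ge1}(B_l+B_l'),\qquad B_l=\big(c(s-t+ln)\big)_{s,t=1}^n .
\end{equation}

(i) Suppose $\sum_r|r||c(r)|<\infty$. By \eqref{eq:alias}, $\|C_n-\Gamma_n\|_{\ell^1}\le\sum_r|r||c(r)|$. The symmetric matrices $\Gamma_n^{-1}$ and $C_n^{-1}$ are uniformly bounded as operators on $\ell^1$, by Baxter (1963) and Wiener's lemma respectively. Now use $\Gamma_n^{-1}-C_n^{-1}=\Gamma_n^{-1}(C_n-\Gamma_n)C_n^{-1}$.

Conversely, fix $s,t\ge1$, and let $\tilde c$ denote the Fourier coefficients of $1/f$. The $(s,n+1-t)$ entry of $C_n^{-1}$ is a Riemann sum that converges to $\tilde c(s+t-1)$. The same entry of $\Gamma_n^{-1}$ tends to zero, because the $s$th column of $\Gamma_n^{-1}$ converges in $\ell^2$ (finite sections of a bounded, strictly positive operator). Fatou's lemma gives $\sum_{r\ge1}r|\tilde c(r)|<\infty$. Wiener's lemma for the weight $1+|r|$ transfers this to $c$.

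(ii) Here $\|R_n-I\|_{S_1}\asymp\|C_n-\Gamma_n\|_{S_1}$. Peller's theorem states that $\mathsf H=(c(s+t-1))_{s,t\ge1}$ is of trace class if and only if $f\in B^1_{1,1}$ (Peller, 2003, Chapter 6). The entries $(s,n+1-t)$ of $C_n-\Gamma_n$ converge to those of $\mathsf H$, which proves necessity.

Suppose $\mathsf H$ is of trace class. Its diagonal and first superdiagonal are then summable, so \eqref{eq:alias} applies. Partition $\mathsf H$ into $n\times n$ blocks. After reversing their columns, $B_1,B_3,\dots$ are the diagonal blocks and $B_2,B_4,\dots$ are the first superdiagonal blocks. The pinching inequality gives $\sum_l\|B_l\|_{S_1}\le2\|\mathsf H\|_{S_1}$. \hfill$\Box$

\section{Proof of Theorem \ref{th:long}}\label{app:D}

We index the frequencies by $-n/2<k\le n/2$, and write $z_k=e^{i\omega_k}$ and $f_0=|1-e^{i\omega}|^{-2d}$.

\subsection{Proof of part (i)}

Here $[f]<\infty$ and $w_k\asymp e^{\ell_k}$ for all $k$, so $\|R_n\|$ is bounded by Lemma \ref{lem:op}. We shall prove that
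\begin{equation}\label{eq:goal}
\|R_n-I\|_{S_1}=O(\log n),\quad
\tr(R_n-I)=\mathsf m(d)\log n+O(1),\quad
\|R_n-I\|_{S_2}^2\sim\tfrac12\mathsf v(d)\log n .
\end{equation}
All of (i) then follows from \eqref{eq:W}, from $\mathsf m(d)>0$, and from Lyapunov's theorem applied to \eqref{eq:chi}. A change in $R_n$ of bounded trace norm does not affect \eqref{eq:goal}.

\smallskip\noindent\underline{Step 1: reduction to $f^*=1$.} Let $b=\sqrt{f^*}=\sum_rb_re^{ir\omega}$. By the Wiener--L\'evy theorem, $\sum_r|r||b_r|<\infty$. Let $C_n^0$ and $R_n^0$ correspond to $f_0$ with weights $w_k/f^*(\omega_k)$. Again $\|R_n^0\|$ is bounded.

Define $E:\mathbb C^n\to L^2(\mu)$ by $Ex=\sum_tx_te^{it\lambda}$. Let $S$ be the cyclic shift and $B=\sum_rb_rS^r$. These multiply $(Ex)(\omega_k)$ by $z_k$ and by $b(\omega_k)$ respectively. Put
\[
U_0=f_0^{1/2}E(C_n^0)^{-1/2},\qquad U=b\,U_0B^{-1}.
\]
Then $R_n^0=U_0^*U_0$ and $R_n=U^*U$. The operator $e^{i\lambda}E-ES$ has rank one, and $S$ commutes with $C_n^0$. Hence $e^{i\lambda}U_0-U_0S$ has rank one and norm at most $2\|U_0\|$. Telescoping gives $\|e^{ir\lambda}U_0-U_0S^r\|_{S_1}\le2|r|\|U_0\|$. Therefore $U-U_0=(bU_0-U_0B)B^{-1}$ has bounded trace norm, and so has $R_n-R_n^0$.

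We may thus take $f=f_0$. We may also delete the row and column $k=0$ from the frequency form of $R_n-I$, since this is a bounded change of rank at most two.

\smallskip\noindent\underline{Step 2: a mixture of AR(1) models.} The autocovariances of $f_0$ (Hosking, 1981) can be written as beta integrals:
\[
c(r)=\int_0^1x^r\,d\nu(x)\quad(r\ge1),\qquad d\nu=\frac{\sin\pi d}\pi\,x^{d-1}(1-x)^{-2d}\,dx .
\]
By Abel summation, $f_0(\omega_k)=c(0)+2\operatorname{Re}\int xz_k(1-xz_k)^{-1}d\nu$ for $k\ne0$.

For the covariance $x^{|r|}$ with standard weights, \eqref{eq:alias} shows that $\Gamma_n-C_n$ has entries $-(x^{n+s-t}+x^{n+t-s})/(1-x^n)$. For white noise this difference is zero. Taking the DFT and integrating, we find that the frequency form of $R_n-I$ is $-\int x(1-x^n)N_x\,d\nu$, where
\[
(N_x)_{jk}=\frac1{n\sqrt{w_jw_k}}\Big\{\frac{z_j}{(1-xz_j)(1-xz_k)}+\frac{\bar z_k}{(1-x\bar z_j)(1-x\bar z_k)}\Big\},\qquad j,k\ne0 .
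\]
This is a sum of two matrices of rank one. With $h=1-x$,
\[
\|N_x\|_{S_1}\le\frac Cn\sum_{j\ne0}\frac{|\omega_j|^{2d}}{h^2+\omega_j^2}\le C\max(h,1/n)^{2d-1}.
\]
Since $1-x^n\le\min(1,nh)$, integration gives the first claim in \eqref{eq:goal}. Furthermore $\int x^{n+1}\|N_x\|_{S_1}\,d|\nu|\le Cn^{1-2d}|c(n+1)|=O(1)$. So we may replace $R_n-I$ by $\widetilde H=-\int xN_x\,d\nu$.

Put $g(\omega)=2\operatorname{Im}\int xe^{i\omega}(1-xe^{i\omega})^{-1}d\nu$. Partial fractions give
\begin{equation}\label{eq:loewner}
\widetilde H_{jk}=-\frac{iz_j\{g(\omega_j)-g(\omega_k)\}}{n\sqrt{w_jw_k}\,(z_j-z_k)}\quad(j\ne k),\qquad
\widetilde H_{kk}=-\frac{g'(\omega_k)}{nw_k}.
\end{equation}

\smallskip\noindent\underline{Step 3: the function $g$.} Substitute $y=(1-x)/\sqrt x$, and put $s=2|\sin(\omega/2)|$. Then
\[
g(\omega)=\frac{2\sin\pi d}\pi\,\sin\omega\int_0^\infty\frac{y^{-2d}\,dy}{(y^2+s^2)\sqrt{1+y^2/4}} .
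\]
Replacing the square root by $1$ gives $\tan(\pi d)\,s^{-2d-1}\sin\omega$. The error is $e(s)\sin\omega$, where $|e(s)|+|se'(s)|\le C\int_0^\infty y^{-2d}\min(1,y^{-2})\,dy<\infty$. Hence $g$ is smooth away from $0$, and
\begin{equation}\label{eq:g}
g(\omega)=\tan(\pi d)\sgn(\omega)|\omega|^{-2d}+g_1(\omega)\qquad(0<|\omega|\le1),
\end{equation}
where $g_1$ is Lipschitz on $[-1,1]$. Also $w_k=|\omega_k|^{-2d}\{1+O(\omega_k^2)\}$. Therefore
\[
\widetilde H_{kk}=\frac{d\tan(\pi d)}{\pi|k|}+O\Big(\frac{1+|\omega_k|^{2d}}n\Big).
\]
Summing over $k\ne0$ gives the second claim in \eqref{eq:goal}.

\smallskip\noindent\underline{Step 4: the Hilbert--Schmidt norm.} The diagonal of $\widetilde H$ contributes $O(1)$. Fix $0<\delta\le1$. If $\max(|\omega_j|,|\omega_k|)>\delta$, then by \eqref{eq:loewner} and \eqref{eq:g},
\[
|\widetilde H_{jk}|^2\le C_\delta\,n^{-2}|\omega_j\omega_k|^{-2|d|}.
\]
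These entries contribute $O(1)$, because $2|d|<1$. On the remaining entries, the part due to $g_1$ has bounded Hilbert--Schmidt norm for the same reason. The other part has modulus
\[
\{1+O(\delta^2)\}\,\frac{|\tan\pi d|}{2\pi}\,\theta_{jk},\qquad
\theta_{jk}=\frac{\big|\sgn(j)|k/j|^d-\sgn(k)|j/k|^d\big|}{|j-k|}.
\]
As $|j|\to\infty$, the Riemann sum $|j|\sum_{0<|k|<|j|}\theta_{jk}^2$ converges to
\[
A=\int_0^1\Big\{\frac{(t^d-t^{-d})^2}{(1-t)^2}+\frac{(t^d+t^{-d})^2}{(1+t)^2}\Big\}\,dt=2+2\pi d\tan(\pi d).
\]
The value of $A$ follows from the symmetry $t\mapsto1/t$ and the classical integrals, with $a=2d$,
\[
\int_0^\infty\frac{t^a+t^{-a}-2}{(1-t)^2}\,dt=2-2\pi a\cot(\pi a),\qquad
\int_0^\infty\frac{t^a\,dt}{(1+t)^2}=\frac{\pi a}{\sin\pi a}.
\]
The pairs $k=-j$ contribute $O(1)$. Counting both signs of $j$ and both orders of each pair, we get $\sum\theta_{jk}^2\sim4A\log n$. Letting $\delta\to0$ gives $\|\widetilde H\|_{S_2}^2\sim\pi^{-2}A\tan^2(\pi d)\log n$, which is the third claim in \eqref{eq:goal}. \hfill$\Box$

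\subsection{Proof of part (ii)}

Put $\gamma=-2d\ge1$. On $[-\pi,\pi]$ we have $f(\lambda)\asymp|\lambda|^\gamma$ and $|(\log f)'(\lambda)|\le C/|\lambda|$. Choose $L\ge2$ so that $f(\lambda)\ge2w_k$ whenever $k\ne0$ and $|\lambda|\ge L|\omega_k|$. We estimate the integrand of the $k$th term of \eqref{eq:B}, for $k\ne0$, on three ranges.

For $|\omega_k|/2\le|\lambda|\le L|\omega_k|$ we have $\Psi(f(\lambda)/w_k)\le C(|\lambda|-|\omega_k|)^2/\omega_k^2$, so the integrand is at most $C/(n\omega_k^2)$. For $|\lambda|<|\omega_k|/2$ it is at most $C(1+\log|\omega_k/\lambda|)/(n\omega_k^2)$. These two ranges contribute $O(1/|k|)$, and hence $O(\log n)$ in total.

For $|\lambda|>L|\omega_k|$ we have $\Psi(f(\lambda)/w_k)\asymp|\lambda/\omega_k|^\gamma$ and $F_n(\omega_k-\lambda)\asymp\sin^2(n\lambda/2)/(n\lambda^2)$. The total contribution of this range is comparable to
\[
\sum_{0<L\omega_k<\pi}\frac1{n\omega_k^\gamma}\int_{L\omega_k}^\pi\lambda^{\gamma-2}\sin^2(n\lambda/2)\,d\lambda
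\ \asymp\ \begin{cases}\log^2n,&\gamma=1,\\ n^{\gamma-1},&\gamma>1.\end{cases}
\]

Since $C^{-1}n^{-\gamma}\le f_n(0)\le C$, the term $k=0$ equals $\log f_n(0)-(F_n*\log f)(0)=O(\log n)$. Thus $\cB_n$ has the order in the last display, and by Theorem \ref{th:two}(i) so does $\|\widetilde\Lambda_n\|_q$. Finally, $\prod_{k\ne0}|1-z_k|=n$, $\int\log f_0\,d\mu=0$, and $\log f^*$ is Lipschitz. Hence
\[
\widetilde\Lambda_n-Q_n=\gamma\log n+\log f_n(0)+O(1)=O(\log n),
\]
which is of smaller order. \hfill$\Box$

\end{document}
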